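\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\rmi}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\skal}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{Strict Stability and the Inheritance of Urbanik's Classes and Semi-self-decomposability under Subordination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A L\'evy process inherits a class of distributions if subordinating it by any subordinator in the class yields a process in the class. Strictly stable processes are known to inherit Urbanik's classes $L_m$ and semi-self-decomposability. We prove the converse for arbitrary L\'evy processes on $\RR^n$: a process that inherits $L_m$ for one $1\le m\le\infty$, or that inherits semi-self-decomposability, is strictly stable. The first statement also holds with operator scaling. This answers two questions of Sato on Brownian motion with drift in the negative, and we give explicit counterexamples to both. We also show that a square-integrable process that inherits self-decomposability either is a driftless Brownian motion or lives on a line.
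\end{abstract}

\section{Introduction}\label{secintro}
Self-decomposability of a random vector $Y$ means that every contraction of $Y$ is a convolution factor of its law. That is, for each $0<r<1$,
\begin{equation}\label{sd}
Y\;\stackrel{D}{=}\;rY+Z_r
\end{equation}
with $Z_r$ independent of $Y$. These laws form L\'evy's class $L_0$. Requiring the law of $Z_r$ to lie in $L_{m-1}$ defines the class $L_m$. The resulting chain $L_0\supset L_1\supset\dots\supset L_\infty$ is due to Urbanik~\cite{Ur72}. It was described on $\RR^n$ by Sato~\cite{Sa80} and, with matrices in place of the scalar $r$, by Sato and Yamazato~\cite{SY85}. In the other direction, Maejima and Naito~\cite{MN98} asked for~\eqref{sd} at a single $r$, with $Z_r$ infinitely divisible, and obtained the larger class of semi-self-decomposable laws.

Many examples in these classes have the form $X\circ T$, where a L\'evy process $X$ is run on the clock of an independent subordinator $T$. We say that $X$ {\em inherits} a class if $X\circ T$ is in the class whenever $T$ is. Barndorff-Nielsen, Pedersen and Sato~\cite{BPS01} showed that strictly stable processes inherit every $L_m$, and they also treated operator scaling. Pedersen and Sato~\cite{PS03} extended the scalar result to time parameters in a cone, and Sato~\cite{Sa09} extended it to semi-self-decomposability.

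Strict stability is not needed for $L_0$. Answering a question of Halgreen~\cite{Ha79}, Sato~\cite{Sa01} proved that Brownian motion on the line inherits $L_0$ whatever its drift. He later asked whether this theorem remains true for $L_m$ with $1\le m\le\infty$, and whether it remains true for semi-self-decomposability~\cite[Remarks~2.5 and~2.7]{Sa09}. To our knowledge, both questions have remained open.

The known negative results concern $L_0$ and particular processes. Kozubowski~\cite{Ko05}, using work of Ramachandran~\cite{Ra97}, showed that adding a drift to a stable process of index in $(1,2)$ can destroy inheritance. For Brownian motion with drift in dimension $n\ge2$, failure of inheritance goes back to Takano~\cite{Ta89} and Grigelionis~\cite{Gr07}.

Here we determine all L\'evy processes on $\RR^n$ that inherit the classes in Sato's questions. For each $L_m$ with $m\ge1$, and for semi-self-decomposability, they are exactly the strictly stable processes. No moment or regularity assumption is made. Both questions therefore have negative answers. The class $L_0$ is an exception, although it is contained in the semi-self-decomposable laws and contains $L_1$.

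Section~\ref{secprelim} fixes notation, recalls the known inheritance results and states a concentration estimate. Section~\ref{secmain} contains the characterisations, Theorems~\ref{thmUrbanik} and~\ref{thmsemi}, and a necessary condition for $L_0$, Theorem~\ref{thmL0}. Section~\ref{secex} gives explicit counterexamples for Brownian motion with drift. The proofs are in Section~\ref{secproofs}.

\section{Notation and Preliminary Results}\label{secprelim}
\noindent{\bf Notation.}~Vectors are columns, $C'$ is the transpose of a matrix $C$, and $\DD$ is the closed Euclidean unit ball of $\RR^n$. We write $|A|$ for the Lebesgue measure of $A$ and $\widehat\varrho(\theta)=\int e^{\rmi\skal\theta x}\varrho(\rmd x)$ for a finite measure $\varrho$. Logarithms and powers of complex numbers are principal.

\medskip\noindent{\bf L\'evy processes.}~Our general reference is~\cite{Sa99}. Throughout, $X$ is a L\'evy process on $\RR^n$, $n\ge1$, and
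\[\EE\exp\{\rmi\skal\theta{X(t)}\}=\exp\{-t\Psi(\theta)\}\,.\]
A function $\Psi$ arising in this way is called an {\em exponent}. Sums, positive multiples and real parts of exponents are exponents. Every exponent is continuous, has $\Re\Psi\ge0$ and $|\Psi(-\theta)|=|\Psi(\theta)|$, and satisfies (see~\cite[Proposition~7.15]{BF75})
\begin{equation}\label{subadd}
|\Psi(\theta+\zeta)|^{1/2}\,\le\,|\Psi(\theta)|^{1/2}+|\Psi(\zeta)|^{1/2}\,.
\end{equation}
In particular, $|\Psi(\theta)|=O(1+\|\theta\|^2)$. Also, the zeros of $\Psi$ form a closed subgroup of $\RR^n$, which is Lebesgue null unless $\Psi\equiv0$.

\medskip\noindent{\bf Subordination.}~Let $T$ be a subordinator independent of $X$, with drift $d$, L\'evy measure $\mathcal T$ and Laplace exponent $\Phi(z)=dz+\int(1-e^{-zs})\,\mathcal T(\rmd s)$, $\Re z\ge0$. Then $X\circ T$ is a L\'evy process with exponent $\Phi\circ\Psi$. If $d=0$, its L\'evy measure is the restriction of $\int\PP(X(s)\in\cdot)\,\mathcal T(\rmd s)$ to $\RR^n\setminus\{0\}$ (see~\cite[Theorem~30.1]{Sa99}).

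\medskip\noindent{\bf Urbanik's classes.}~Let $Q$ be a real $n\times n$ matrix whose eigenvalues have positive real parts. Set $r^Q:=\exp\{Q\ln r\}$ and
\[\Delta_r\Psi(\theta)\,:=\,\Psi(\theta)-\Psi(r^{Q'}\theta)\,,\qquad 0<r<1\,.\]
For $0\le m\le\infty$, we write $X\in L_m(Q)$ if $\Delta_{r_1}\cdots\Delta_{r_j}\Psi$ is an exponent for all integers $1\le j\le m+1$ and all $r_1,\dots,r_j\in(0,1)$. When $Q$ is the identity, this says that the law of $X(1)$ is in the class $L_m$ of Section~\ref{secintro}, and we write $X\in L_m$.

\medskip\noindent{\bf Semi-self-decomposability.}~We call $X$ {\em semi-self-decomposable} if, for some $c>1$, the function $\theta\mapsto\Psi(\theta)-\Psi(\theta/c)$ is an exponent. Such a $c$ is a {\em span}. By uniqueness of the L\'evy--Khintchine triplet, the L\'evy measure $\nu$ of $X$ then satisfies
\begin{equation}\label{dom}
\nu(A)\,\le\,\nu(c^{-1}A)\qquad\text{for all Borel sets }A\subseteq\RR^n\setminus\{0\}\,.
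\end{equation}
For a subordinator with span $b$, it follows that $\Phi(z)-\Phi(z/b)$ is again the Laplace exponent of a subordinator.

\medskip\noindent{\bf Strict stability.}~We call $X$ {\em strictly $Q$-stable} if, for some $\alpha>0$,
\begin{equation}\label{stable}
\Psi(r^{Q'}\theta)\,=\,r^\alpha\Psi(\theta)\,,\qquad r>0\,,\ \theta\in\RR^n\,.
\end{equation}
When $Q$ is the identity, $X$ is {\em strictly stable}. Equivalently, for every $s>0$ there is a $\lambda>0$ with $\Psi(\theta)=s\Psi(\lambda\theta)$ for all $\theta$ (see~\cite[Section~13]{Sa99}). Pure drifts and the zero process are included.

\medskip\noindent{\bf Test subordinators.}~For $0<a<1$, let $S_a$ be the stable subordinator with $\Phi(z)=z^a$. It belongs to $L_\infty$. For $b>1$, let $T_b$ be the driftless subordinator with L\'evy density $\sum_{k\ge0}b^k\exp\{-b^ks\}$, so that
\[\Phi(z)\,=\,\sum_{k\ge0}\frac{z}{b^k+z}\,.\]
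Here $\Phi(z)-\Phi(z/b)=z/(1+z)$, so $T_b$ is semi-self-decomposable with span $b$.

\medskip\noindent{\bf Resolvents.}~Let $R_t$ be the law of $X$ at an independent exponential time of mean $t$. Then $\widehat R_t=1/(1+t\Psi)$, and the L\'evy measure of $X\circ T_b$ is
\begin{equation}\label{nub}
\nu\,=\,\sum_{k\ge0}R_{b^{-k}}\qquad\text{on }\RR^n\setminus\{0\}\,.
\end{equation}
Put $N(\rho):=\max\{|\Psi(\theta)|:\|\theta\|\le1/\rho\}$, $\rho>0$. By~\eqref{subadd},
\begin{equation}\label{doubling}
N(\rho/h)\,\le\,h^2N(\rho)\,,\qquad h=1,2,\dots
\end{equation}
The next estimate says that $R_t$ lives on the scales $\rho$ at which $tN(\rho)$ is of order one (see Subsection~\ref{subconc} for a proof).

\begin{proposition}\label{propconc}
There is a constant $K$, depending only on $n$, such that for $\Psi\not\equiv0$ and all $t,\rho>0$,
\[R_t(\|x\|>\rho)\,\le\,K\,tN(\rho)\,,\qquad R_t(\|x\|\le\rho)\,\le\,K\,\big(tN(\rho)\big)^{-1/2}\,.\]
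\end{proposition}

\noindent{\bf Known inheritance results.}~The following is a one-parameter form of~\cite[Theorem~6.1]{BPS01} and~\cite[Theorem~3.1]{Sa09}.

\begin{proposition}\label{propknown}
(i)~If $X$ is strictly $Q$-stable and $T\in L_m$, $0\le m\le\infty$, then $X\circ T\in L_m(Q)$.\\
(ii)~If $X$ is strictly stable and $T$ is semi-self-decomposable, then $X\circ T$ is semi-self-decomposable.
\end{proposition}
Indeed,~\eqref{stable} gives $\Delta_r(\Phi\circ\Psi)=\Phi_r\circ\Psi$, where $\Phi_r(z):=\Phi(z)-\Phi(r^\alpha z)$. Iterating this identity proves (i), and taking $r^\alpha=1/b$ for a span $b$ of $T$ proves (ii). The next result is~\cite[Theorem~1.1]{Sa01}.

\begin{proposition}\label{propSato}
If $n=1$ and $X$ is a Brownian motion with any drift, then $X\circ T\in L_0$ for every subordinator $T\in L_0$.
\end{proposition}

\section{Main Results}\label{secmain}
\noindent{\bf Urbanik's classes.}~Our first result is the converse of Proposition~\ref{propknown}(i) for $m\ge1$ (see Subsection~\ref{subUrbanik} for a proof).

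\begin{theorem}\label{thmUrbanik}
Let $1\le m\le\infty$. For a L\'evy process $X$ on $\RR^n$, the following are equivalent:\\[1mm]
(i)~$X$ is strictly $Q$-stable;\\[1mm]
(ii)~$X\circ T\in L_m(Q)$ for every subordinator $T\in L_m$;\\[1mm]
(iii)~$X\circ S_a\in L_1(Q)$ for all $a$ in some sequence decreasing to $0$.
\end{theorem}

\noindent{\bf Semi-self-decomposability.}~The second result is the converse of Proposition~\ref{propknown}(ii) (see Subsection~\ref{subsemi} for a proof).

\begin{theorem}\label{thmsemi}
For a L\'evy process $X$ on $\RR^n$, the following are equivalent:\\[1mm]
(i)~$X$ is strictly stable;\\[1mm]
(ii)~$X\circ T$ is semi-self-decomposable for every semi-self-decomposable subordinator $T$;\\[1mm]
(iii)~$X\circ T_b$ is semi-self-decomposable for all sufficiently large $b$.
\end{theorem}

\begin{remark}
In Theorem~\ref{thmsemi}, the span of the subordinated process may depend on the subordinator in any way. The conclusion is nevertheless stability and not just semistability, because subordinators of all large spans are tested.
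\end{remark}

A non-degenerate Brownian motion with nonzero drift is not strictly stable. The two theorems thus settle the questions in~\cite[Remarks~2.5 and~2.7]{Sa09}.

\begin{corollary}\label{corSato}
Proposition~\ref{propSato} is false if $L_0$ is replaced by $L_m$, for any $1\le m\le\infty$, or by the class of semi-self-decomposable laws.
\end{corollary}

\begin{remark}
The setting of~\cite{Sa09} is that of convolution semigroups $(\mu_u)$ indexed by $u$ in a cone. Suppose that such a semigroup inherits one of the classes in Corollary~\ref{corSato}. Using clocks that run along a single ray, we see that every $\mu_u$ is strictly stable. The exponents satisfy $\Psi_{u+v}=\Psi_u+\Psi_v$, and distinct powers of $r$ are linearly independent, so all nonzero $\Psi_u$ have the same index. Hence the sufficient condition of~\cite[Theorem~4.10]{PS03}, strict stability with a common index, is also necessary for $m\ge1$.
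\end{remark}

\noindent{\bf Self-decomposability.}~By Proposition~\ref{propSato}, Theorem~\ref{thmUrbanik} does not extend to $m=0$. Under a moment condition, the exceptions are one-dimensional (see Subsection~\ref{subL0} for a proof).

\begin{theorem}\label{thmL0}
Assume that $X\circ S_a\in L_0$ for all $a$ in some sequence decreasing to $0$.\\[1mm]
(i)~If $X(1)$ has a finite mean $\mu\ne0$, then $X$ takes its values in the line $\RR\mu$.\\[1mm]
(ii)~If $X(1)$ has mean $0$ and $\EE\|X(1)\|^2<\infty$, then $X$ is a driftless Brownian motion, possibly degenerate.
\end{theorem}

Together with Proposition~\ref{propknown}(i), this shows that the failure found for Gaussian processes in~\cite{Ta89,Gr07} is a general phenomenon.

\begin{corollary}
A square-integrable L\'evy process that is not confined to a line inherits $L_0$ if and only if it is a driftless Brownian motion.
\end{corollary}

\section{Examples}\label{secex}
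\noindent{\bf Brownian motion with drift.}~Theorems~\ref{thmUrbanik} and~\ref{thmsemi} do not say which of the test subordinators fail. For Brownian motion with drift, we can name some (see Subsection~\ref{subex} for a proof). For $0<a<1$ and $b>1$, let $S_{a,b}$ be the driftless subordinator with L\'evy measure $\sum_{k\in\ZZ}b^{-ak}\delta_{b^k}$. Its Laplace exponent satisfies $\Phi(z/b)=b^{-a}\Phi(z)$, so it is semi-self-decomposable with span $b$.

\begin{proposition}\label{propex}
Let $X(t)=B(t)+\gamma t$, where $B$ is a standard Brownian motion on $\RR$ and $\gamma\neq0$.\\[1mm]
(i)~If $0<a\le1/8$, then $X\circ S_a\notin L_1$.\\[1mm]
(ii)~If $0<a<1/2$ and $b>1$, then $X\circ S_{a,b}$ is not semi-self-decomposable.\\[1mm]
(iii)~If $\gamma=1$ and $b\ge400$, then $X\circ T_b$ is not semi-self-decomposable.
\end{proposition}
Since $S_a\in L_\infty$, part (i) is a counterexample for all $1\le m\le\infty$ at once. Part (ii) gives a counterexample for every span and every nonzero drift. Part (iii) shows that a completely monotone L\'evy density for the clock does not help.

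\medskip\noindent{\bf Sums of stable processes.}~In Theorem~\ref{thmUrbanik}(iii), the sequence cannot be replaced by a finite set of rational indices. For an integer $q\ge2$, let
\[\Psi(\theta)\,=\,\big(\|\theta\|^{1/q}+\|\theta\|^{2/q}\big)^q\,.\]
For $1\le j\le q$, the function $\Psi^{j/q}=\sum_{i=0}^j\binom ji\|\theta\|^{(i+j)/q}$ is a sum of isotropic stable exponents. So $\Psi$ is the exponent of a process $X$ that is not strictly stable, and yet $X\circ S_{j/q}\in L_\infty$ for $1\le j<q$.

\begin{remark}
We do not describe all L\'evy processes that inherit $L_0$. Theorem~\ref{thmL0} leaves open the case of the line and the case of infinite variance. By Proposition~\ref{propSato}, the answer there involves more than strict stability.
\end{remark}

\section{Proofs}\label{secproofs}
The zero process satisfies the conclusions of all three theorems, so we assume $\Psi\not\equiv0$. ``Almost everywhere'' refers to Lebesgue measure.

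\subsection{Two Lemmas}\label{sublemmas}
The first lemma is a standard variant of the continuity theorem.

\begin{lemma}\label{lemHelly}
If characteristic functions $\widehat\varrho_j$ converge almost everywhere to $f$, then $f=\widehat\varrho$ almost everywhere for a measure $\varrho$ of total mass at most $1$.
\end{lemma}
\begin{proof}
Along a subsequence, $\varrho_j$ converges vaguely to such a measure $\varrho$. If $g\in L^1(\RR^n)$, then $\widehat g$ is continuous and vanishes at infinity. Hence
\[\int gf\,\rmd\theta=\lim_j\int g\,\widehat\varrho_j\,\rmd\theta=\lim_j\int\widehat g\,\rmd\varrho_j=\int\widehat g\,\rmd\varrho=\int g\,\widehat\varrho\,\rmd\theta\,.\qedhere\]
\end{proof}

Let $C$ be an invertible matrix with $C^k\to0$ as $k\to\infty$, and write $\Delta F(\theta):=F(\theta)-F(C\theta)$. The set
\[G\,:=\,\{\theta\in\RR^n:\Psi(C^k\theta)\neq0\text{ for all }k\in\ZZ\}\]
satisfies $CG=G$, and its complement is null. On $G$ we have $(\Psi^a-1)/a\to\ln\Psi$ as $a\downarrow0$. Consequently,
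\begin{equation}\label{omega}
\omega:=\Delta\ln\Psi=\lim_{a\downarrow0}\frac{\Delta\Psi^a}a\,,\qquad
\eta:=\Re\Delta\omega=\lim_{a\downarrow0}\frac{\Re\Delta^2\Psi^a}a\qquad\text{on }G\,.
\end{equation}

\begin{lemma}\label{lemscaling}
Assume that $\Delta\Psi^a$ and $\Delta^2\Psi^a$ are exponents for all $a$ in a sequence decreasing to $0$. Then there is a $\beta\in(0,1)$ such that $\Psi(C\theta)=\beta\Psi(\theta)$ for all $\theta$.
\end{lemma}
\begin{proof}
By~\eqref{omega}, $\omega$ and $\eta$ are pointwise limits of exponents on $G$. So $\eta\ge0$, and Lemma~\ref{lemHelly} gives measures $\varrho,\tau$ of mass at most $1$ with
\[e^{-\omega/2}=\widehat\varrho\,,\qquad e^{-\eta}=\widehat\tau\qquad\text{almost everywhere.}\]

We first show that $\eta=0$ almost everywhere. Fix $\theta\in G$ and put $u_k:=\Re\,\omega(C^{-k}\theta)$. Then $u_k-u_{k-1}=\eta(C^{-k}\theta)\ge0$. As $\Psi$ grows at most quadratically,
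\[u_1+\dots+u_k\,=\,\ln|\Psi(C^{-k}\theta)|-\ln|\Psi(\theta)|\,\le\,2k\ln\|C^{-1}\|+O(1)\,.\]
Thus the nondecreasing sequence $(u_k)$ is bounded, and $\eta(C^{-k}\theta)\to0$. If $g$ is the standard normal density on $\RR^n$, then
\[\int\exp\{-\eta(C^{-k}\theta)\}\,g(\theta)\,\rmd\theta\,=\,\int\exp\big\{-\tfrac12\|(C')^{-k}x\|^2\big\}\,\tau(\rmd x)\,.\]
By dominated convergence, the left side tends to $1$ and the right side tends to $\tau(\{0\})$. So $\tau=\delta_0$, and $\eta=0$ almost everywhere.

It follows that $|\widehat\varrho(\theta)|=|\widehat\varrho(C\theta)|$ almost everywhere, and by continuity everywhere. Iterating and using $C^k\to0$, we find that $|\widehat\varrho|$ is the constant $\widehat\varrho(0)>0$. Hence $\varrho=\beta^{1/2}\delta_x$ for some $\beta>0$ and $x\in\RR^n$. Since $\Re\Psi\ge0$, we have $|\Im\omega|\le\pi$, and so $\Re\widehat\varrho\ge0$. This forces $x=0$.

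Therefore $\Psi(C\theta)/\Psi(\theta)=e^{-\omega(\theta)}=\beta$ almost everywhere, and continuity gives $\Psi(C\theta)=\beta\Psi(\theta)$ for all $\theta$. Finally, $\beta<1$ because $\beta^k\Psi(\theta)=\Psi(C^k\theta)\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmUrbanik}}\label{subUrbanik}
\noindent{\bf (i)$\Rightarrow$(ii).}~This is Proposition~\ref{propknown}(i).

\medskip\noindent{\bf (ii)$\Rightarrow$(iii).}~We have $S_a\in L_m$ and $L_m(Q)\subseteq L_1(Q)$.

\medskip\noindent{\bf (iii)$\Rightarrow$(i).}~The exponent of $X\circ S_a$ is $\Psi^a$. For each $0<r<1$, Lemma~\ref{lemscaling} applies with $C=r^{Q'}$ and gives $\Psi(r^{Q'}\theta)=\beta(r)\Psi(\theta)$, where $0<\beta(r)<1$. Evaluating at a point where $\Psi\ne0$ shows that $\beta$ is continuous and that $\beta(rs)=\beta(r)\beta(s)$. Hence $\beta(r)=r^\alpha$ for some $\alpha>0$. This is~\eqref{stable} for $r<1$, and the case $r>1$ follows by substitution.\qed

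\subsection{Proof of Proposition~\ref{propconc}}\label{subconc}
We use Esseen's smoothing inequality~\cite{Es68} and then, in the manner of Hal\'asz~\cite{Hal77}, estimate sublevel sets. The constant $K$ may change from line to line. Replacing $\Psi$ by $t\Psi(\cdot/\rho)$, we may assume $t=\rho=1$. Write $R:=R_1$ and $N:=N(1)$.

Let $w$ be the characteristic function of the uniform law on $\DD$. It is real, and $\sup_{\|x\|\ge1}w(x)<1$. Since $|1-\widehat R|\le|\Psi|$,
\[R(\|x\|>1)\,\le\,K\int(1-w)\,\rmd R\,=\,\frac K{|\DD|}\int_\DD(1-\widehat R)\,\rmd\theta\,\le\,KN\,.\]

Next, $w(x/2)^2$ is nonnegative, is at least $\cos^2(1/2)$ on $\DD$, and is the Fourier transform of a bounded density supported in $\DD$. As $|\widehat R|\le\min\{1,1/|\Psi|\}$, this gives
\begin{equation}\label{esseen}
R(\DD)\,\le\,K\int_\DD|\widehat R|\,\rmd\theta\,\le\,K\int_0^1|A_{1/y}|\,\rmd y\,,
\end{equation}
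where $A_\lambda:=\{\theta\in\DD:|\Psi(\theta)|\le\lambda\}$.

Fix $\lambda>0$ and let $J$ be the integer part of $\frac13(N/\lambda)^{1/2}$. By continuity, there are $\theta_0,\dots,\theta_J\in\DD$ with $|\Psi(\theta_j)|^{1/2}=3j\lambda^{1/2}$. By~\eqref{subadd}, $|\Psi|^{1/2}$ differs from $3j\lambda^{1/2}$ by at most $\lambda^{1/2}$ on $\theta_j+A_\lambda$. These $J+1$ translates are therefore disjoint subsets of $2\DD$, and
\[|A_\lambda|\,\le\,\frac{2^n|\DD|}{J+1}\,\le\,3\cdot2^n|\DD|\,(\lambda/N)^{1/2}\,.\]
Inserting this in~\eqref{esseen} yields $R(\DD)\le KN^{-1/2}$.\qed

\subsection{Proof of Theorem~\ref{thmsemi}}\label{subsemi}
The implication (i)$\Rightarrow$(ii) is Proposition~\ref{propknown}(ii), and (ii)$\Rightarrow$(iii) is clear. Assume (iii). We will show that $R_t$ approaches a dilation of $R_1$ as $t\downarrow0$. The reason is that, for large $b$, the terms of~\eqref{nub} live on separate scales, so~\eqref{dom} can hold only if it nearly matches one term with another.

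\medskip\noindent{\em Step 1: $\Psi$ is unbounded.}~Take $b$ as in (iii). Let $\nu$ be the measure in~\eqref{nub}, and let $c$ be a span of $X\circ T_b$. By~\eqref{dom},
\begin{equation}\label{annuli}
l\,\mapsto\,\nu\big(c^{-l-1}<\|x\|\le c^{-l}\big)\quad\text{is nondecreasing on }\ZZ\,.
\end{equation}
Since $R_1\ne\delta_0$, we have $\nu\neq0$, so $\nu$ is infinite. If $\Psi$ were bounded, the first estimate in Proposition~\ref{propconc} would give $R_t(x\ne0)\le Kt\sup|\Psi|$, and $\nu$ would be finite. Thus $N(\rho)\to\infty$ as $\rho\downarrow0$. The second estimate now gives $R_1(\{0\})=0$.

\medskip\noindent{\em Step 2: matching a single term.}~Fix $0<\eps<1/16$. Choose an integer $h\ge2$ such that the annulus $\mathbb A:=\{1/h<\|x\|\le h\}$ has $R_1(\mathbb A)\ge1-\eps$. Choose $b_0>1$ so large that, for all $b\ge b_0$, the process $X\circ T_b$ is semi-self-decomposable and
\begin{equation}\label{blarge}
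\frac{Kh^2b^{1/2}}{b-1}\,\le\,\eps\,,\qquad\frac{Khb^{-1/4}}{1-b^{-1/2}}\,\le\,\eps\,.
\end{equation}
Fix $b\ge b_0$, with $\nu$ and $c$ as in Step~1. For $l\ge0$, let $k_l$ be the least integer $k\ge0$ with $b^{-k}N(c^{-l})\le b^{1/2}$. By~\eqref{doubling},
\begin{align*}
b^{-k}N(c^{-l}/h)&\,\le\,h^2\,b^{1/2-(k-k_l)}&&\text{for }k>k_l\,,\\
b^{-k}N(hc^{-l})&\,\ge\,h^{-2}\,b^{1/2+(k_l-1-k)}&&\text{for }0\le k<k_l\,.
\end{align*}
Applying Proposition~\ref{propconc}, summing two geometric series and using~\eqref{blarge}, we obtain
\begin{equation}\label{others}
\sum_{k>k_l}R_{b^{-k}}\big(\|x\|>c^{-l}/h\big)\le\eps\,,\qquad
\sum_{0\le k<k_l}R_{b^{-k}}\big(\|x\|\le hc^{-l}\big)\le\eps\,.
\end{equation}
For a Borel set $A\subseteq\mathbb A$, it follows from~\eqref{nub},~\eqref{dom} and~\eqref{others} that
\[R_1(A)\,\le\,\nu(A)\,\le\,\nu(c^{-l}A)\,\le\,R_{b^{-k_l}}(c^{-l}A)+2\eps\,.\]
For an arbitrary Borel set $A\subseteq\RR^n$, the inequality between the outer terms holds with $3\eps$ in place of $2\eps$. Both measures have mass $1$, so we may pass to complements and conclude that
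\begin{equation}\label{match}
\big|R_1(A)-R_{b^{-k_l}}(c^{-l}A)\big|\,\le\,3\eps\qquad\text{for all Borel sets }A\text{ and all }l\ge0\,.
\end{equation}

\medskip\noindent{\em Step 3: the indices $k_l$ are eventually in arithmetic progression.}~Put $V_l:=\nu(\|x\|>c^{-l})$. By~\eqref{others}, the terms of~\eqref{nub} with $k<k_l$ contribute between $k_l-\eps$ and $k_l$ to $V_l$, and those with $k>k_l$ contribute at most $\eps$. The remaining term is controlled by~\eqref{match}. Hence
\[\big|V_l-k_l-R_1(\|x\|>1)\big|\,\le\,4\eps\,.\]
By~\eqref{annuli}, the sequence $(V_l)$ is convex. So $k_{l+1}-2k_l+k_{l-1}\ge-16\eps>-1$, and the integers $k_{l+1}-k_l$ are nondecreasing.

We have $k_l=O(l)$, because $N(c^{-l})=O(c^{2l})$. We also have $k_l\to\infty$, by Step~1. Thus $k_{l+1}-k_l$ is eventually equal to a constant $j\ge1$. Introduce
\[D(t)\,:=\,\inf_{r>0}\,\sup_{\theta\in\RR^n}\big|\widehat R_t(r\theta)-\widehat R_1(\theta)\big|\,,\qquad t>0\,.\]
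By~\eqref{match}, $D(b^{-k_l})\le6\eps$. We have shown that, for each $b\ge b_0$, there are integers $i\ge0$ and $j\ge1$ with
\begin{equation}\label{progression}
D\big(b^{-(i+jl)}\big)\,\le\,6\eps\qquad\text{for all }l\ge0\,.
\end{equation}

\medskip\noindent{\em Step 4: from progressions to all small times.}~We use the category argument of the Croft--Kingman lemma~\cite{Ki63}. For $\Re z\ge0$ and $s,t>0$,
\[\Big|\frac1{1+tz}-\frac1{1+sz}\Big|\,=\,\frac{|t-s|\,|z|}{|1+tz|\,|1+sz|}\,\le\,\frac{|t-s|}t\,,\]
so $D$ is continuous. For each pair $(i,j)$, the set of $b\ge b_0$ satisfying~\eqref{progression} is therefore closed. These countably many sets cover $[b_0,\infty)$. By Baire's theorem, one of them contains an interval $[e^{y_1},e^{y_2}]$ with $0<y_1<y_2$.

For this pair, consecutive intervals $[(i+jl)y_1,(i+jl)y_2]$ overlap when $l$ is large, so their union contains a half-line. Thus $D(t)\le6\eps$ for all sufficiently small $t$. As $\eps$ was arbitrary, $D(t)\to0$ as $t\downarrow0$.

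\medskip\noindent{\em Step 5: convergence of types.}~Choose $r(t)>0$ such that $\widehat R_t(r(t)\,\cdot)\to\widehat R_1$ uniformly as $t\downarrow0$. The limit is continuous and has no zeros, so
\[\Psi_t(\theta)\,:=\,t\Psi(r(t)\theta)\,\to\,\Psi(\theta)\qquad\text{locally uniformly.}\]
Fix $s>0$ and put $\lambda_t:=r(st)/r(t)$, so that $\Psi_{st}(\theta)=s\Psi_t(\lambda_t\theta)$. If $\lambda_t\to0$ along a sequence, this identity gives $\Psi\equiv0$. If $\lambda_t\to\infty$ along a sequence, the identity at $\theta/\lambda_t$ gives the same contradiction. Hence $\lambda_t$ has a limit point $\lambda\in(0,\infty)$, and $\Psi(\theta)=s\Psi(\lambda\theta)$ for all $\theta$. Since $s$ was arbitrary, $X$ is strictly stable.\qed

\subsection{Proof of Theorem~\ref{thmL0}}\label{subL0}
In case (i), put $\alpha:=1$ and $\Psi_0(\theta):=-\rmi\skal\mu\theta$. In case (ii), put $\alpha:=2$ and $\Psi_0(\theta):=\frac12\EE\skal\theta{X(1)}^2$. In both cases $\Psi_0\not\equiv0$, and
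\begin{equation}\label{lowfreq}
s^{-\alpha}\Psi(s\theta)\,\to\,\Psi_0(\theta)\,,\qquad s\downarrow0\,.
\end{equation}
Fix $0<r<1$, and let $C$ be $r$ times the identity. By assumption and~\eqref{omega}, $\omega$ is a limit of exponents on $G$. Lemma~\ref{lemHelly} applied to $e^{-\omega}$, together with continuity, gives a finite measure $\varrho_r$ with
\[\Psi(r\theta)\,=\,\widehat\varrho_r(\theta)\,\Psi(\theta)\,,\qquad\theta\in\RR^n\,.\]
Replacing $\theta$ by $s\theta$ and using~\eqref{lowfreq}, we get $\widehat\varrho_r(0)=r^\alpha$. So $r^{-\alpha}\varrho_r$ is a probability measure. By~\eqref{lowfreq}, its characteristic function tends to $\Psi_0/\Psi$ almost everywhere as $r\downarrow0$. A second use of Lemma~\ref{lemHelly} gives a measure $\pi$ of mass at most $1$ with
\begin{equation}\label{factor}
\Psi_0(\theta)\,=\,\widehat\pi(\theta)\,\Psi(\theta)\,,\qquad\theta\in\RR^n\,.
\end{equation}
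By~\eqref{lowfreq} once more, $\widehat\pi(0)=1$.

\medskip\noindent{\bf (i).}~Near the origin $\widehat\pi\neq0$, so~\eqref{factor} shows that $\Psi(\theta)=0$ for all small $\theta$ orthogonal to $\mu$. The zeros of $\Psi$ form a group, so $\Psi$ vanishes on $\mu^\perp$. Hence $X(t)\in\RR\mu$ almost surely.

\medskip\noindent{\bf (ii).}~By~\eqref{factor}, $\Psi_0\le|\Psi|$. On the other hand, $|1-e^{\rmi y}+\rmi y|<y^2/2$ for $y\ne0$. If $X$ had a nonzero L\'evy measure, the L\'evy--Khintchine formula would therefore give $|\Psi(\theta)|<\Psi_0(\theta)$ for some $\theta$. So $X$ is Gaussian with mean zero.\qed

\subsection{Proof of Proposition~\ref{propex}}\label{subex}
By reflection, we may assume $\gamma>0$. In each case, the subordinated process has L\'evy measure $H(x)\,\rmd x/|x|$ with $H$ continuous on $\RR\setminus\{0\}$. If the process has span $c$, then~\eqref{dom} reads
\begin{equation}\label{Hdom}
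H(cx)\,\le\,H(x)\,,\qquad x\ne0\,.
\end{equation}
If the process is in $L_1$, then $H(x)-2H(x/r)+H(x/r^2)\ge0$ for $0<r<1$, so $y\mapsto H(-e^y)$ is convex.

\medskip\noindent{\bf (i).}~For $x>0$ and $z:=2\gamma x$, the Bessel integrals~\cite[3.471.9 and~8.432.8]{GR} give, up to positive constant factors,
\[H(-x)\,\propto\,x\int_0^\infty s^{-3/2-a}e^{-(x+\gamma s)^2/(2s)}\,\rmd s\,\propto\,\int_0^\infty e^{-v}v^af_v(z)\,\rmd v\,,\]
where $f_v(z):=z^{-2a}e^{-z}(v+z)^a$. With $w:=z/(v+z)$, differentiation yields
\[\frac{(z\partial_z)^2f_v(z)}{f_v(z)}\,=\,(2a+z)^2-z+aw(1-4a-2z)-a(1-a)w^2\,.\]
At $z=1/2-2a>0$, the right side equals $2a-1/4-a(1-a)w^2$. This is negative for all $v>0$ when $a\le1/8$. So $y\mapsto H(-e^y)$ is not convex.

\medskip\noindent{\bf (ii).}~For $x>0$,
\[H(x)\,=\,\frac x{(2\pi)^{1/2}}\sum_{k\in\ZZ}b^{-(a+1/2)k}\exp\Big\{-\frac{(x-\gamma b^k)^2}{2b^k}\Big\}\,.\]
Thus $H(\gamma b^k)\ge\gamma(2\pi)^{-1/2}b^{(1/2-a)k}\to\infty$ as $k\to\infty$. But~\eqref{Hdom} would bound $H$ on $[1,\infty)$ by its maximum on $[1,c]$.

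\medskip\noindent{\bf (iii).}~We examine the first-order term that the drift contributes to $H$ at the origin. This device is used for self-decomposability in dimension $n\ge2$ in~\cite{Gr07} and~\cite[Theorem~3.2]{BLM20}.

Put $\lambda_k:=(2b^k)^{1/2}$ and $\kappa_k:=(1+\lambda_k^2)^{1/2}$. The measures in~\eqref{nub} are asymmetric Laplace laws, and for $x>0$,
\[H(x)\,=\,\frac{xe^x}2\sum_{k\ge0}\frac{\lambda_k^2}{\kappa_k}\,e^{-\kappa_kx}\,.\]
Compare this with $p(x):=\frac x2\sum_{k\in\ZZ}\lambda_ke^{-\lambda_kx}$. The function $p$ is continuous and satisfies $p(b^{1/2}x)=p(x)$. It therefore attains its maximum $P$ at points arbitrarily close to $0$, and $P\ge p(1/\lambda_0)\ge1/(2e)>0.18$.

We have $0\le\lambda_k-\lambda_k^2/\kappa_k\le\kappa_k-\lambda_k\le1/(2\lambda_k)$. Hence
\[\Big|\frac{\lambda_k^2}{\kappa_k}e^{-\kappa_kx}-\lambda_ke^{-\lambda_kx}\Big|\,\le\,(\kappa_k-\lambda_k)\big(1+\lambda_kxe^{-\lambda_kx}\big)\,\le\,\frac1{\lambda_k}\,,\]
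and dominated convergence gives $(e^{-x}H(x)-p(x))/x\to-\Lambda$ as $x\downarrow0$. Here, for $b\ge400$,
\[\Lambda\,:=\,\frac12\sum_{k\ge0}\Big(\lambda_k-\frac{\lambda_k^2}{\kappa_k}\Big)+\frac12\sum_{k<0}\lambda_k\,\le\,\frac1{\sqrt2}-\frac1{\sqrt3}+\frac5{4\sqrt2\,(\sqrt b-1)}\,<\,0.18\,.\]
So $H(x)=p(x)+(p(x)-\Lambda)x+o(x)$ as $x\downarrow0$. Since $P>\Lambda$, we have $H(x)>P$ at all sufficiently small maximisers $x$ of $p$. But~\eqref{Hdom} would give $H(x)\le\limsup_{l\to\infty}H(c^{-l}x)\le P$ for every $x>0$.\qed

\end{document}
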